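\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{genAssumption}{General Hypotheses}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfg}{\mathsf{g}}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[Regularity and blow-up for ERDS]{Global regularity and blow-up in energy-reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
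We develop a large-data regularity theory for the thermodynamically consistent energy-reaction-diffusion systems of Fischer, Hopf, Kniely and Mielke, which include the Soret and the Dufour effect. If the heat diffusivity is bounded above and below and the diffusivities of the species are arbitrary positive functions of the internal energy, then all entropy-producing reactions of quadratic growth lead to unique, global and uniformly bounded classical solutions, in every space dimension $d$. For an arbitrary heat diffusivity the same holds up to the growth exponent $1+2/d$, and up to $2+2/d$ in the presence of self-diffusion. For $d\ge3$ the exponent $1+2/d$ is optimal. In particular, thermodiffusion can make a mass-conserving bimolecular network in detailed balance blow up in finite time, even if all species have the same constant diffusivity.
\end{abstract}

\maketitle

\section{Introduction}

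This paper asks when a reacting, heat-conducting mixture that obeys both laws of thermodynamics evolves smoothly for all time. We study the \emph{energy-reaction-diffusion system} (ERDS)
\begin{subequations}\label{eq:sys}
\begin{align}
\dot c_i&=\divv\Big(a_i(Z)\,c_i\nabla\log\frac{c_i}{w_i(u)}+a(Z)\,c_i\frac{w_i'(u)}{w_i(u)}\nabla u\Big)+R_i(Z),\label{eq:sysc}\\
\dot u&=\divv\big(a(Z)\nabla u\big)\label{eq:sysu}
\end{align}
\end{subequations}
in a bounded domain $\Om\subset\R^d$ with no-flux boundary conditions. The state $Z=(c,u)$ consists of the concentrations $c=(c_i)_{i=1}^I$ of species $\cA_1,\dots,\cA_I$ and the internal energy density $u$.

In the isothermal case with constant diffusivities, entropy-producing reactions of any growth admit global renormalised solutions \cite{F15}. For reactions of quadratic growth, and so for all bimolecular networks, solutions are in fact classical in every dimension. This theorem goes back to Kanel \cite{Kanel}, Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Sou}, and Fellner, Morgan and Tang \cite{FMT}; see \cite{BDD} for a recent short proof for four species and $d\le3$. Mass-dissipating systems of superquadratic growth can blow up \cite{PS97,PS23}.

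Much less is known once heat is taken into account. Haskovec, Hittmeir, Markowich and Mielke \cite{HHMM} treated semiconductor-type reactions when $a$ and all $a_i$ equal the same constant, so that the cross-diffusion terms in \eqref{eq:sys} cancel. Fischer, Hopf, Kniely and Mielke \cite{FHKM} introduced the class \eqref{eq:sys} and constructed global weak or renormalised solutions. Hopf \cite{Hopf} proved that dissipative renormalised solutions agree with a strong solution as long as one exists. For a different non-isothermal model, small perturbations of equilibrium were studied in \cite{LS}. To our knowledge, boundedness and global uniqueness for \eqref{eq:sys} with species-dependent diffusivities have remained open.

We show that the isothermal theorem on quadratic reactions extends to \eqref{eq:sys} when the heat diffusivity $a$ is comparable to $1$ and $a_i=a_i(u)$. We also show that it fails for $d\ge3$ if $a$ is allowed to grow like any positive power of the concentrations. In that regime, which contains the strong cross-diffusion model of \cite{FHKM}, we determine the largest growth exponent that guarantees global regularity.

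\subsection{Modelling}

System \eqref{eq:sys} is the Onsager gradient flow, in the sense of \cite{HHMM,MM}, of the entropy with density
\[
S(c,u)=\hat\sigma(u)+\sum_{i=1}^I\big(c_i\log w_i(u)-\lambda(c_i)\big),\qquad \lambda(s)=s\log s-s+1.
\]
Here $\hat\sigma$ and the equilibrium concentrations $w_i$ are concave, and $1/\partial_uS$ is the temperature. The mobility matrix of \cite{FHKM} has a diagonal part with entries $a_ic_i$ and a rank-one part with a coefficient $\pi_1(Z)$. It gives
\begin{equation}\label{eq:a}
a=\pi_1\gamma,\qquad \gamma=-\hat\sigma''(u)-\sum_{i=1}^Ic_i\frac{w_i''(u)}{w_i(u)}.
\end{equation}
Two models are considered there. In model (H$'$) one has $a\sim1$ and $a_i\sim1$, and weak solutions are obtained if the growth exponent of $R$ in $c$ is below $1+2/d$. This excludes quadratic rates for $d\ge2$. In model (H), $a$ typically grows linearly in $c$. With self-diffusion, $a_i\sim1+c_i$, weak solutions are obtained below the exponent $2+2/d$. Without self-diffusion, $a_i\sim1$, which is the case of \emph{strong cross-diffusion}, the solutions are only renormalised.

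We write $v_i=c_i/w_i(u)$ throughout. A reversible mass-action network in detailed balance has the form
\begin{equation}\label{eq:mak}
R(Z)=\sum_k\kappa_k(Z)\,\big(v^{y_k}-v^{y_k'}\big)(y_k'-y_k),\qquad \kappa_k\ge0,\quad y_k,y_k'\in\mathbb N_0^I,
\end{equation}
with $v^y=\prod_iv_i^{y_i}$. It is \emph{bimolecular} if each $y_k$ and $y_k'$ has entries of sum at most two. Every such network satisfies (R1) below.

\subsection{Main results}

\begin{genAssumption}
The domain $\Om\subset\R^d$, $d\ge1$, is bounded and smooth, and
\begin{itemize}
\item[\textup{(B1)}] each $w_i\in C^\infty((0,\infty))$ is positive and concave;
\item[\textup{(B2)}] $a$, $a_i$ and $R_i$ are smooth on $[0,\infty)^I\times(0,\infty)$, and $a,a_i>0$ there;
\item[\textup{(R1)}] $\sum_iR_i(Z)\log v_i\le0$ for all $Z\in(0,\infty)^{I+1}$.
\end{itemize}
Growth conditions on $a,a_i,R_i$ are required to hold uniformly in $c$, but only locally uniformly in $u\in(0,\infty)$.
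\end{genAssumption}

Fix $p_0>\max\{d,2\}$. We call $Z^0\in W^{1,p_0}(\Om)^{I+1}$ \emph{admissible} if its components are positive on $\ol\Om$, and we set $J=[\min u^0,\max u^0]$. A \emph{classical solution} on $[0,T)$ is a function
\[
Z\in C([0,T);W^{1,p_0}(\Om))\cap C^\infty((0,T)\times\ol\Om)
\]
with positive components that satisfies \eqref{eq:sys} and the no-flux conditions pointwise. The latter are equivalent to $\partial_nZ=0$ on $\partial\Om$.

\begin{theorem}[Quadratic reactions in every dimension]\label{thm:quad}
Assume the General Hypotheses and
\[
a(c,u)\sim1,\qquad a_i=a_i(u),\qquad R_i(c,u)\le C(1+|c|^2).
\]
Then, for every admissible $Z^0$, system \eqref{eq:sys} has a unique classical solution on $[0,\infty)$ with $Z(0)=Z^0$, and
\begin{equation}\label{eq:unif}
\sup_{t\ge1}\|Z(t)\|_{C^1(\ol\Om)}<\infty.
\end{equation}
The exponent $2$ may be replaced by $2+\epsilon$, where $\epsilon>0$ depends only on $d$, $\min_i\min_Ja_i$ and $\max_i\max_Ja_i$.
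\end{theorem}

Neither conservation of mass nor closeness of the diffusivities is assumed. The heat diffusivity may depend on all concentrations, so the energy equation does not decouple. Our second result puts no growth condition on $a$ at all.

\begin{theorem}[Arbitrary heat diffusivity]\label{thm:crit}
Assume the General Hypotheses and, for some $m\ge0$,
\[
a_i(c,u)\gtrsim(1+c_i)^m,\qquad R_i(c,u)\le C\big(1+|c|^{m+1+2/d}\big).
\]
Then, for every admissible $Z^0$, there is a unique classical solution on $[0,\infty)$ with $Z(0)=Z^0$, and it satisfies \eqref{eq:unif}.
\end{theorem}

The cases $m=0$ and $m=1$ cover all exponents for which \cite[Theorem~1.2]{FHKM} provides weak solutions, as well as the endpoints. The case $m=0$ also covers strong cross-diffusion, where the exponent cannot be improved.

\begin{theorem}[Blow-up by thermodiffusion]\label{thm:blow}
Let $d\ge3$, $q>1+2/d$ and $\nu\in(0,1]$. Let $\Om=B_2$ and $I=d+5$. There are constants $b_i>0$, $\beta_i\in[0,1)$, $\varpi>0$ and smooth rate coefficients $\kappa_k(Z)\sim(1+|c|)^{q-2}$ with the following property. System \eqref{eq:sys} with
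\begin{equation}\label{eq:model}
a_i\equiv1,\qquad w_i(u)=b_iu^{\beta_i},\qquad a=\Big(\frac12+\varpi\sum_i\beta_i(1-\beta_i)c_i\Big)^\nu
\end{equation}
and with the rates \eqref{eq:mak} of the mass-conserving network
\begin{equation}\label{eq:net}
2\cA_1\rightleftharpoons\cA_j+\cA_4,\qquad 2\cA_j\rightleftharpoons\cA_1+\cA_4\qquad(j=2,3)
\end{equation}
has a classical solution $Z\in C^\infty([0,T)\times\ol\Om)$, for some $T<\infty$, such that
\[
1\le u\le3,\qquad |c(t,x)|\sim(T-t+|x|^2)^{-1/(q-1)}.
\]
\end{theorem}

Here $|R|\lesssim1+|c|^q$. For $\nu=1$, \eqref{eq:model} is \eqref{eq:a} with the standard choice $\hat\sigma=\frac1{2\varpi}\log u$, $\pi_1=\varpi u^2$. This is an instance of model (H); the condition $w_i(0)>0$ of \cite{FHKM} can be met by changing $w_i$ on $(0,1)$.

For bimolecular networks with bounded rate coefficients, the three theorems give the following answer to the question of global regularity.
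\begin{center}
\begin{tabular}{l|c|c}
 & $d\le2$ & $d\ge3$\\\hline
(H$'$) with $a_i=a_i(u)$ & holds & holds\\
(H) with self-diffusion & holds & holds\\
(H) without self-diffusion & holds & can fail
\end{tabular}
\end{center}

\begin{remark}\label{rem:cons}\normalfont
(i) The singularity is a thermal effect. If $u^0$ is constant, then $u$ stays constant, and for \eqref{eq:model} the function $\sum_iw_i\lambda(v_i)$ is a subsolution of the heat equation. So all isothermal solutions of the same system are global and bounded.

(ii) Taking $q=2$ and $\nu$ small shows that the bound $a\lesssim1$ in Theorem~\ref{thm:quad} cannot be replaced by $a\lesssim(1+|c|)^\nu$ for any $\nu>0$.

(iii) For $1+\frac2d<q\le1+\frac4{d+2}$, the solution in Theorem~\ref{thm:blow} is not in $L^2((0,T)\times\Om)$. Thus the $L^2$ bound whose absence led to renormalised solutions in \cite[Remark~1.5]{FHKM} is false in general.
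\end{remark}

\begin{remark}[Limitations]\normalfont
We use smooth non-degenerate coefficients and regular data, whereas \cite{FHKM} allows rougher ones. The additional cross terms in the energy equation from \cite[Remark~1.4]{FHKM} are not covered. The rate coefficients in Theorem~\ref{thm:blow} are constructed from the solution and depend on the $d+1$ inert species. We do not claim blow-up with constant $\kappa_k$.
\end{remark}

\paragraph{\bf Strategy of the proof}
We first observe that the diffusion operator in \eqref{eq:sys} dissipates $\int w_i(u)v_i^p$ for every $p\ge1$, whatever $a$ is. The thermodiffusive terms combine to an expression whose sign is fixed by the concavity of $w_i$. This makes the Moser--Alikakos iteration \cite{Ali} available. Theorem~\ref{thm:crit} follows, the endpoint being reached through the entropy bound as in the isothermal works \cite{BHN,STY}.

Quadratic reactions in $d\ge3$ need the subcritical bound $\int_{B_r}|c|\lesssim r^{d-2+\vt}$ with $\vt>0$. As in \cite{DFPV,Sou,BDD}, an entropy density is a subsolution of an equation in double divergence form. Here that equation has a drift of size $|\nabla u|$, which De Giorgi--Nash theory controls only in an $L^2$ Morrey space. This is too weak for the Krylov--Safonov theory behind \cite{CGV,FMT}. We use an explicit weight instead, and absorb the drift by a reverse H\"older inequality. The latter is in the spirit of \cite{FS}. We derive it from $L^2$ duality \cite{PS97,DFPV} and an easy subcritical case of the parabolic Adams inequality, cf.~\cite{Kry}.

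For Theorem~\ref{thm:blow} we follow \cite{PS97} in constructing the solution before the reactions. The mechanism is different. A region of high concentration conducts well and focuses the heat flux. This flux drags a carrier species from distance $L\sqrt{T-t}$ to distance $\sqrt{T-t}$, where its mass is released. For large $L$, the resulting compression outweighs all losses.

\smallskip
\paragraph{\bf Outline and notations}
Section~\ref{sec:entropy} contains the entropy estimates and Section~\ref{sec:morrey} the Morrey estimate. Theorems~\ref{thm:quad} and~\ref{thm:crit} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:blow} in Sections~\ref{sec:prelim}--\ref{sec:blow}. Classical parabolic results are stated in the appendix.

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. We set $Q_r(t,x)=(t-r^2,t)\times B_r(x)$ and $Q_r=Q_r(0,0)$. The $L^p$ norm is $\|\cdot\|_p$.

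\section{Entropy tools}\label{sec:entropy}

The diffusion matrix of \eqref{eq:sys} is triangular, with diagonal entries $a_1,\dots,a_I,a$. By Lemma~\ref{l:amann}, every admissible $Z^0$ has a unique maximal classical solution $Z$, defined on $[0,T^*)$. The maximum principle gives $u\in J$. In Sections~\ref{sec:entropy} and~\ref{sec:global}, constants may depend on the model and on $Z^0$, but not on time.

\subsection{A family of entropies}

\begin{lemma}\label{l:id}
For $\phi\in C^2((0,\infty))$ and $1\le i\le I$,
\begin{equation}\label{eq:id}
\begin{split}
\partial_t\big(w_i\phi(v_i)\big)&=\divv\big(a_iw_i\nabla\phi(v_i)+aw_i'\phi(v_i)\nabla u\big)-a_iw_i\phi''(v_i)|\nabla v_i|^2\\
&\quad+\big(v_i\phi'(v_i)-\phi(v_i)\big)\,w_i''\,a|\nabla u|^2+\phi'(v_i)R_i.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_i(u)$, $v=v_i$ and $j=a\nabla u$. Then $\dot c_i=\divv(a_iw\nabla v+vw'j)+R_i$, $\dot u=\divv j$, and $\partial_t(w\phi)=\phi'\dot c_i+(\phi-v\phi')w'\dot u$. The terms containing $j$ add up to
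\[
\phi'\divv(vw'j)+(\phi-v\phi')w'\divv j=\divv(\phi w'j)+(v\phi'-\phi)w''j\cdot\nabla u.
\]
The other terms follow from the product rule.
\end{proof}

Let $E_p=\sum_i\int_\Om w_iv_i^p$. Taking $\phi(v)=v^p$ with $p\ge2$ and using $w_i''\le0$, we get
\begin{equation}\label{eq:Ep}
\dot E_p+p(p-1)\sum_i\int_\Om a_iw_iv_i^{p-2}|\nabla v_i|^2\le p\sum_i\int_\Om v_i^{p-1}R_i.
\end{equation}
Next fix $\Gamma\ge\frac12\sum_i\max_J|w_i''|$ and set
\[
H=1+\Gamma u^2+\sum_iw_i\lambda(v_i).
\]
We have $v\lambda'-\lambda=v-1\ge-1$ and $\partial_tu^2=\divv(2au\nabla u)-2a|\nabla u|^2$. So \eqref{eq:id} and (R1) give
\begin{equation}\label{eq:H}
\dot H\le\divv\Big(\sum_ia_iw_i\nabla\lambda(v_i)+a\Big(2\Gamma u+\sum_iw_i'\lambda(v_i)\Big)\nabla u\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:LlogL}
1+|c|\log(e+|c|)\lesssim H,\qquad \int_\Om H(t)\le\int_\Om H(0).
\end{equation}

\subsection{A criterion for boundedness}

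\begin{lemma}\label{l:moser}
Let $a_i\gtrsim1$, $T<T^*$, $\vt\in(0,1]$ and $K\ge1$. Suppose that $V\ge0$ satisfies $R_i(Z)\le V(1+|c|)$ on $[0,T]\times\Om$ for all $i$, and
\[
\int_{B_r(x)\cap\Om}V(t)\le Kr^{d-2+\vt}\qquad\text{for }t\le T,\ x\in\R^d,\ 0<r\le1.
\]
Then $|c|\le CK^{(d+2)/\vt}$ on $[0,T]\times\Om$, with $C$ independent of $T$ and $K$.
\end{lemma}

\begin{proof}
Extend $f\in H^1(\Om)$ to $\R^d$, boundedly in $L^2$ and $H^1$. Let $r\le1$ and $r_k=2^{-k}r$. By Poincar\'e's inequality on dyadic balls,
\[
|f(x)|\le\fint_{B_r(x)}|f|+C\sum_{k\ge0}r_k\fint_{B_{r_k}(x)}|\nabla f|\quad\text{a.e.}
\]
Jensen's inequality and Fubini's theorem give $\int_\Om V(x)\big(\fint_{B_s(x)}|h|\big)^2\dd x\le CKs^{\vt-2}\|h\|_2^2$ for $s\le1$. Summing in $L^2(V\dd x)$ yields
\begin{equation}\label{eq:form}
\int_\Om Vf^2\le CK\big(r^\vt\|\nabla f\|_2^2+r^{\vt-2}\|f\|_2^2\big).
\end{equation}
With $f_i=v_i^{p/2}$, inequality \eqref{eq:Ep} implies
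\[
\dot E_p+C^{-1}\sum_i\|\nabla f_i\|_2^2\le Cp\int_\Om V\Big(1+\sum_if_i^2\Big),
\]
with $C$ independent of $p\ge2$. Apply \eqref{eq:form} with $r^\vt$ a small multiple of $(pK)^{-1}$. Then use Nash's inequality $\|f\|_2^2\le\eta\|\nabla f\|_2^2+C\eta^{-d/2}\|f\|_1^2$ with $\eta$ a small multiple of $(pK)^{-2/\vt}$. We obtain
\[
\dot E_p+E_p\le C(pK)^{(d+2)/\vt}\big(1+E_{p/2}^2\big).
\]
Hence $M_p=\max\{1,\|v(0)\|_\infty^p,\sup_{[0,T]}E_p\}$ satisfies $M_p\le C(pK)^{(d+2)/\vt}M_{p/2}^2$. Also $M_1\le C$ by \eqref{eq:LlogL}. Take $p$-th roots and iterate over $p=2^k$. Since $\sum_{k\ge1}2^{-k}=1$, the claim follows.
\end{proof}

\section{A Morrey estimate for subsolutions}\label{sec:morrey}

The following linear result is the key to Theorem~\ref{thm:quad}. Its constants depend neither on a modulus of continuity of $\mu$ nor on $\|b\|_\infty$.

\begin{proposition}\label{p:morrey}
Let $0<\mu_0\le\mu_1$ and $\alpha\in(0,1)$. There are $\vt=\vt(d,\mu_0,\mu_1)\in(0,1)$ and constants $\ve,C>0$, depending also on $\alpha$, with the following property. Let $h,\mu\in C(\ol{Q_1})$ with $h\ge0$ and $\mu_0\le\mu\le\mu_1$. Let $A$ and $b$ be bounded measurable matrix and vector fields on $Q_1$ with
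\[
|A-\mu\,\mathrm{Id}|\le\ve,\qquad \iint_{Q_r(z)\cap Q_1}|b|^2\le\ve^2r^{d+2\alpha}\quad\text{for all }z\in\R^{1+d},\ r>0.
\]
If $\dot h\le\partial_j\partial_l(A^{jl}h)+\divv(bh)$ in $\mathcal D'(Q_1)$, then
\[
\int_{B_r}h(0,x)\,\dd x\le Cr^{d-2+\vt}\iint_{Q_1}h\qquad\text{for }0<r\le\tfrac18.
\]
\end{proposition}

\begin{proof}
We prove the estimate for $d\ge3$ and $r\le\frac14$. The cases $d\le2$ then follow by adding dummy variables. Replacing $\ve$ by $2\ve$, we may assume that $\mu$ is smooth. By a test function we mean $\varphi\in C^\infty(\ol{Q_1})$, $\varphi\ge0$, vanishing near the bottom and the lateral boundary of $Q_1$. For such $\varphi$,
\begin{equation}\label{eq:weak}
\int_{B_1}h(0)\varphi(0)\le\iint_{Q_1}h\,\big(\dot\varphi+\mu\Delta\varphi+C\ve|D^2\varphi|+|b||\nabla\varphi|\big).
\end{equation}

\underline{Step 1:} If $\varphi(0)=0$, then
\begin{equation}\label{eq:mult}
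\big\||b||\nabla\varphi|\big\|_{L^2(Q_1)}\le C\ve\|F\|_{L^2(Q_1)},\qquad F=\dot\varphi+\Delta\varphi.
\end{equation}
Extend $F$ by zero. We have $\varphi(t)=-\int_t^0e^{(s-t)\Delta}F(s)\,\dd s$, and the gradient of the heat kernel is bounded by $C(\sqrt s+|x|)^{-d-1}$. Hence, with $r_k=2^{1-k}$ and $z\in Q_1$,
\[
|\nabla\varphi(z)|\le C\sum_{k\ge0}r_kF_k(z),\qquad F_k(z)=\fint_{\{z':\,z\in Q_{r_k}(z')\}}|F(z')|\,\dd z'.
\]
By Jensen and Fubini, $\iint_{Q_1}|b|^2r_k^2F_k^2\le C\ve^2r_k^{2\alpha}\|F\|_2^2$. Summing the square roots gives \eqref{eq:mult}.

\underline{Step 2:} If $\ve$ is small, then
\begin{equation}\label{eq:RH}
\|h\|_{L^2(Q_{1/2})}\le C\|h\|_{L^1(Q_1)}.
\end{equation}
Let $\frac12\le r<r'\le1$ and $\Lambda=(r'-r)^{-1}$. Given $0\le f\in C_c^\infty(Q_r)$ with $\|f\|_2=1$, solve
\[
\dot\psi+\mu\Delta\psi-\Lambda^2\psi=-f\ \text{ in }Q_1,\qquad \psi=0\ \text{ for }t=0\text{ and for }|x|=1.
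\]
The solution is smooth and non-negative. Multiplying by $\Delta\psi$ gives $\sup_t\|\nabla\psi(t)\|_2+\|\Delta\psi\|_2+\Lambda\|\nabla\psi\|_2\le C$. Since $\psi(0)=0$, we also have $\|\dot\psi\|_2^2+\Lambda^4\|\psi\|_2^2\le\|\dot\psi-\Lambda^2\psi\|_2^2\le C$. Elliptic regularity bounds $\|D^2\psi\|_2$. The parabolic Sobolev inequality then bounds $\psi$ and $\nabla\psi$ in $L^{2+4/d}(Q_1)$. All these bounds are independent of $\Lambda$.

Let $\eta$ be a standard cut-off between $Q_r$ and $Q_{r'}$, and $\varphi=\eta\psi$. Then
\[
\|\dot\varphi\|_2+\|D^2\varphi\|_2\le C,\qquad \dot\varphi+\mu\Delta\varphi\le-f+C\Lambda^2(\psi+|\nabla\psi|)\mathbf 1_{Q_{r'}}.
\]
Let $p\in(1,2)$ be conjugate to $2+4/d$. Use \eqref{eq:weak} and \eqref{eq:mult}, take the supremum over $f$, and interpolate between $L^1$ and $L^2$. For small $\ve$ and some $N=N(d)$ this gives
\[
\|h\|_{L^2(Q_r)}\le C\ve\|h\|_{L^2(Q_{r'})}+C\Lambda^2\|h\|_{L^p(Q_{r'})}\le\tfrac12\|h\|_{L^2(Q_{r'})}+C\Lambda^N\|h\|_{L^1(Q_1)}.
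\]
The usual iteration over the radii \cite[Ch.~V, Lemma~3.1]{Gia} proves \eqref{eq:RH}.

For $s\le1$, the hypotheses are preserved when $h$ and $b$ are replaced by $h(s^2t,sx)$ and $sb(s^2t,sx)$. So \eqref{eq:RH} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:drift}
s\iint_{Q_{s/2}}|b|h\le C\ve\iint_{Q_s}h\qquad\text{for }0<s\le1.
\end{equation}

\underline{Step 3:} A weight. For $\tau\ge0$ let $\rho=(\tau+|x|^2)^{1/2}$. For a constant $\bar\mu\in[\mu_0,\mu_1]$ let $\mathcal P_{\bar\mu}=-\partial_\tau+\bar\mu\Delta$. The function $\Psi_0(\tau,\cdot)=e^{\mu_0\tau\Delta/2}|x|^{2-d}$ is smooth and positive for $\rho>0$, and parabolically homogeneous of degree $2-d$. Its Laplacian is a negative multiple of the heat kernel. Hence
\[
\mathcal P_{\bar\mu}\Psi_0=(\bar\mu-\mu_0/2)\Delta\Psi_0\le0,
\]
with strict inequality for $\tau>0$. On the other hand, $\mathcal P_{\bar\mu}(\tau\rho^{-d})=-\rho^{-d}$ at $\tau=0$. So for small $\delta>0$, the function $\mathcal P_{\bar\mu}(\Psi_0+\delta\tau\rho^{-d})$ is negative on the compact set $\{\rho=1\}\times[\mu_0,\mu_1]$. By continuity the same holds for
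\[
\Psi=\rho^{-\vt}\big(\Psi_0+\delta\tau\rho^{-d}\big)
\]
if $\vt=\vt(d,\mu_0,\mu_1)>0$ is small. By homogeneity,
\[
\mathcal P_{\bar\mu}\Psi\le-C^{-1}\rho^{-d-\vt},\qquad \Psi\sim\rho^{2-d-\vt},\qquad |D^k_x\Psi|\lesssim\rho^{2-k-d-\vt}.
\]

\underline{Step 4:} Conclusion. Let $r\le\frac14$ and $\rho_r=(r^2-t+|x|^2)^{1/2}$, and put $X=\iint_{Q_1}h\rho_r^{-d-\vt}<\infty$. Use $\varphi=\eta\,\Psi(r^2-t,x)$ in \eqref{eq:weak}, with a cut-off $\eta$ between $Q_{1/4}$ and $Q_{1/2}$. This gives
\[
r^{2-d-\vt}\int_{B_r}h(0)+X\le C\iint_{Q_1}h+C\ve X+C\iint_{Q_{1/2}}|b|h\,\rho_r^{1-d-\vt}.
\]
Let $s$ run through the dyadic numbers in $[r,1]$. By \eqref{eq:drift}, the last term is at most
\[
C\sum_ss^{1-d-\vt}\iint_{Q_{s/2}}|b|h\le C\ve\sum_ss^{-d-\vt}\iint_{Q_s}h\le C\ve X.
\]
For small $\ve$, both multiples of $X$ can be absorbed.
\end{proof}

\section{Global classical solutions}\label{sec:global}

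\subsection{Regularity of bounded solutions}

To treat all points $x_0\in\ol\Om$ alike, we use boundary normal coordinates near $\partial\Om$, and reflect $Z$ and the metric $\sfg$ evenly. The reflected metric is Lipschitz continuous and has no mixed normal-tangential entries. Let $\omega=\sqrt{\det\sfg}$. An equation $\dot F=\divv(\sum_kB_k\nabla G_k)+f$ with $\partial_nG_k=0$ becomes
\[
\omega\dot F=\partial_j\Big(\omega\sfg^{jl}\sum_kB_k\partial_lG_k\Big)+\omega f
\]
in the sense of distributions on a full ball. After an affine change of coordinates, $x_0$ is the origin and $\sfg(0)=\mathrm{Id}$. The radius of the ball and the bounds on $\sfg$ are uniform in $x_0$.

Fix any $t_1\in(0,T^*)$. In this section, $Q_r$ denotes a cylinder in these coordinates with vertex $(t_0,x_0)\in[t_1,T^*)\times\ol\Om$ and $r\le r_0$, for a small $r_0=r_0(t_1)$. If $a(Z)\sim1$ along the solution, then $u\in J$ and Lemma~\ref{l:DGN}(i) give $\alpha\in(0,1)$ such that
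\begin{equation}\label{eq:gradu}
\iint_{Q_r}|\nabla u|^2\le Cr^{d+2\alpha}.
\end{equation}

\begin{lemma}\label{l:cont}
If $c$ is bounded on $[0,T^*)\times\Om$, then $T^*=\infty$ and \eqref{eq:unif} holds.
\end{lemma}

\begin{proof}
By (B2), $a$ and $a_i$ are bounded above and below along the solution, and $R_i$ is bounded. So \eqref{eq:gradu} holds. We write \eqref{eq:sysc} as
\begin{equation}\label{eq:clin}
\dot c_i=\divv(a_i\nabla c_i+F_i)+R_i,\qquad F_i=(a-a_i)\,c_i\frac{w_i'}{w_i}\nabla u.
\end{equation}
Let $z$ solve this linear equation in $Q_r$ with $F_i$ and $R_i$ removed, and with $z=c_i$ on the parabolic boundary. The energy estimate and \eqref{eq:gradu} give $\iint_{Q_r}|\nabla(c_i-z)|^2\le Cr^{d+2\alpha}$. Put $\Phi(r)=\iint_{Q_r}|\nabla c_i|^2$. After decreasing $\alpha$ if necessary, Lemma~\ref{l:DGN}(i) for $z$ gives
\[
\Phi(s)\le C(s/r)^{d+2\alpha}\Phi(r)+Cr^{d+2\alpha}\qquad(s\le r\le r_0).
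\]
Testing \eqref{eq:clin} with $c_i$ shows that $\Phi(r_0)\le C$. Iteration \cite[Ch.~III, Lemma~2.1]{Gia} yields $\Phi(r)\le Cr^{d+\alpha}$. By Lemma~\ref{l:DGN}(ii) and Campanato's criterion, $Z$ is uniformly H\"older continuous for $t\ge t_1$.

Now apply Lemma~\ref{l:DGN}(iii), first to $u$ and then to $c_i$. As $t_1$ is arbitrary, $\nabla Z$ is bounded on $[t_1,T^*)\times\ol\Om$ for every $t_1>0$.

It remains to keep $c_i$ away from zero. Letting $c_i\to0$ in (R1) shows that $R_i\ge0$ if $c_i=0$. Hence $R_i\ge-Cc_i$ along the solution. By \eqref{eq:sys},
\[
w_i\dot v_i-\divv(a_iw_i\nabla v_i)-aw_i'\nabla u\cdot\nabla v_i=v_iw_i''a|\nabla u|^2+R_i\ge-Cv_i
\]
for $t\ge t_1$. The minimum principle gives $v_i\ge C^{-1}e^{-Ct}$. So $T^*=\infty$ by Lemma~\ref{l:amann}.
\end{proof}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $\mu_0\le a_i\le\mu_1$ on $J$, and set
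\[
P=a_1(u)(1+\Gamma u^2)+\sum_ia_i(u)w_i(u)\lambda(v_i),\qquad \mu=P/H\in[\mu_0,\mu_1].
\]
Since $a_i=a_i(u)$ and $a\lesssim1$, inequality \eqref{eq:H} has the form
\[
\dot H\le\divv(\nabla P+B\nabla u),\qquad |B|\le CH.
\]
In local coordinates, $h=\omega H$ therefore satisfies $\dot h\le\partial_j\partial_l(\mu\sfg^{jl}h)+\divv(bh)$, where
\[
b^j=\frac{\omega\sfg^{jl}B\,\partial_lu-P\,\partial_l(\omega\sfg^{jl})}{h},\qquad |b|\le C(1+|\nabla u|).
\]
Rescale a cylinder $Q_{r_1}$ to unit size. Then $|\mu\sfg^{-1}-\mu\,\mathrm{Id}|\le Cr_1$. By \eqref{eq:gradu}, used with $t_1/2$ in place of $t_1$, the rescaled drift satisfies the Morrey condition of Proposition~\ref{p:morrey} with $Cr_1^\alpha$ in place of $\ve$. So the proposition applies for a fixed small $r_1$. Together with \eqref{eq:LlogL} and the boundedness of $H$ for $t\le t_1$, it gives
\[
\int_{B_r(x)\cap\Om}H(t)\le Cr^{d-2+\vt}\qquad\text{for all }t<T^*,\ x\in\R^d,\ r\le1.
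\]
Suppose that $R_i\le C(1+|c|^{2+\epsilon})$ with $0\le\epsilon<\vt/(d+2)$. For $T<T^*$ let $M=1+\sup_{[0,T]\times\Om}|c|$. Lemma~\ref{l:moser} with $V=CM^\epsilon H$ yields $M\le CM^{\epsilon(d+2)/\vt}$. Thus $M$ is bounded independently of $T$, and Lemma~\ref{l:cont} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $p\ge2$, and let $f_i=v_i^{(p+m)/2}$ and $\ell=p+m+2/d$. By \eqref{eq:Ep},
\[
\dot E_p+E_p+C_p^{-1}\sum_i\|f_i\|_{H^1}^2\le C_p\Big(1+\sum_i\int_\Om v_i^\ell\Big).
\]
The Gagliardo--Nirenberg inequality gives $\int_\Om z^\ell\le C_p\|z\|_1^{2/d}\|z^{(p+m)/2}\|_{H^1}^2$ for $z\ge0$. We apply it to $z=(v_i-k)_+$ with $k\ge2$, for which $\|z\|_1\le C/\log k$ by \eqref{eq:LlogL}. This yields
\[
\int_\Om v_i^\ell\le C_p(\log k)^{-2/d}\|f_i\|_{H^1}^2+C_pk^\ell.
\]
Choosing $k$ large, we get $\dot E_p+E_p\le C_p$. So $c$ is bounded in $L^\infty(0,T^*;L^p)$ for every $p<\infty$. In particular, $V=C(1+|c|)^{m+2/d}$ is bounded in $L^\infty(0,T^*;L^d)$. By H\"older's inequality, Lemma~\ref{l:moser} applies with $\vt=1$. We conclude by Lemma~\ref{l:cont}.
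\end{proof}

\section{Preliminaries for Theorem~\ref{thm:blow}}\label{sec:prelim}

From now on, $d\ge3$, $\Om=B_2$ and $T\in(0,1]$. We set
\[
p=\frac2{q-1}\in(0,d),\qquad s=\nu p,\qquad \tau=T-t,\qquad y=\frac x{\sqrt\tau},\qquad \rho=(\tau+|x|^2)^{1/2},
\]
and $D=([0,T]\times\ol\Om)\setminus\{(T,0)\}$. Dots still denote derivatives in $t$. We write $x=(x',x_d)$, and the words \emph{even} and \emph{odd} refer to $x_d$.

We call $F(\tau,x)$ \emph{homogeneous of degree $k$} if it is smooth on $\{\tau\ge0,\ \rho>0\}$ and $F(\ell^2\tau,\ell x)=\ell^kF(\tau,x)$ for $\ell>0$. Then $|F|\lesssim\rho^k$. A space derivative lowers the degree by one, and a time derivative by two. All cut-offs are smooth, radial and $[0,1]$-valued. We fix a cut-off $\chi\in C_c^\infty(B_{3/2})$ with $\chi=1$ on $B_1$.

\subsection{Moving mass inwards}

Fix $0\le\hat G\in C_c^\infty(B_2\cap\{y_d>1\})$, $\hat G\not\equiv0$. For $\ell\ge1$ let
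\[
G_\ell=\ell^{-d}\tau^{-1-p/2}\,\hat G(y/\ell).
\]
At each time, all $G_\ell$ have the same integral. The next lemma is where $p<d$, that is $q>1+2/d$, is used.

\begin{lemma}\label{l:pump}
There are $L\ge2$ and $\delta>0$ such that the following holds for all small $T$. Let $e\in C^\infty(D)$ be constant for $|x|\ge\frac32$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|e|\le\delta\rho^{-p-2}$, then the Neumann problem for $\dot z-\Delta z=\frac12G_1-2G_L+e$ has a solution $z\in C^\infty(D)$ with $z\sim\rho^{-p}$.
\item If $0\le e\lesssim\rho^{-p-2}$, then the Neumann problem for $\dot z-\Delta z=e$ has a solution $z\in C^\infty(D)$ with $1\le z\lesssim\rho^{-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\R^d$ define $M_\ell(\tau)=\int_\tau^\infty e^{(\sigma-\tau)\Delta}G_\ell(\sigma)\,\dd\sigma$, so that $\dot M_\ell-\Delta M_\ell=G_\ell$. Since $\hat G(y)\le Ce^{-|y|^2}$, the integrand is at most $C\ell^{-d}\sigma^{-1-p/2}\exp(-|x|^2/(5\ell^2\sigma))$. Hence
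\[
M_\ell\le C\ell^{-d}(\tau+|x|^2/\ell^2)^{-p/2}\le C\ell^{p-d}\rho^{-p}.
\]
For $\ell=1$ and $\sigma\ge2\rho^2$, the integrand is at least $C^{-1}\sigma^{-1-p/2}$, so $M_1\gtrsim\rho^{-p}$. We fix $L$ so large that $M=\frac12M_1-2M_L\sim\rho^{-p}$. By interior regularity, $M$ is homogeneous of degree $-p$.

A direct computation shows that $\psi=\frac4p\big(\tau+\frac{|x|^2}{4(p+2)}\big)^{-p/2}$ satisfies $\dot\psi-\Delta\psi\ge\rho^{-p-2}$. In case (i), let $z$ agree with $\chi M+1-\chi$ at $t=0$. For $\delta\le1$, the functions
\[
\chi M+1-\chi\pm(\delta\chi\psi+Ct)
\]
are a supersolution and a subsolution, with $C$ independent of $T$ and $\delta$. Indeed, all cut-off errors occur in $\{|x|\ge1\}$, where they are bounded. Both functions are comparable to $\rho^{-p}$ if $\delta$ and $T$ are small. In case (ii), take $z(0)=1$ and the supersolution $1+C\chi\psi+C't$.

In both cases the data are constant near $\partial\Om$, so all compatibility conditions hold. Local parabolic regularity gives $z\in C^\infty(D)$.
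\end{proof}

\subsection{A self-similar heat flux}

We obtain the heat diffusivity from the energy by integrating along gradient lines, as is done for electric fields in \cite{BMT}. Symmetry removes the solvability condition on each line.

\begin{lemma}\label{l:transport}
Let $B$ be a ball centred at the origin, and let $\phi,k,E\in C^\infty(\ol B)$ be odd, with $\partial_d\phi>0$ on $\ol B$. Suppose that $x\cdot\nabla\phi$ has the sign of $x_d$ in a spherical shell $\Sigma\subset\ol B$ adjacent to $\partial B$. Then every smooth even solution of
\[
\nabla\phi\cdot\nabla z+kz=E
\]
in $\Sigma$ extends uniquely to a smooth even solution in $\ol B$. The extension depends smoothly on parameters.
\end{lemma}

\begin{proof}
The gradient lines of $\phi$ are graphs over $x_d$. In $\Sigma$, $|x|$ decreases along them for $x_d<0$ and increases for $x_d>0$. So every line meeting $B$ enters transversally through the lower hemisphere, crosses $\{x_d=0\}$, and is symmetric under reflection in this plane. Along the line the equation is a linear ODE in $x_d$, which we solve from the entry point. This defines a smooth function in $B$ that agrees with the given one in the lower half of $\Sigma$. The coefficients of the ODE are odd, so its solutions are even. Hence the two functions also agree in the upper half of $\Sigma$.
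\end{proof}

\begin{lemma}\label{l:flux}
There are homogeneous functions $U,a_0,\zeta_0,N_0$ of degrees $s,-s,s,-p$, and an $\R^{d-1}$-valued homogeneous function $\Xi$ of degree $\frac{d-2}{d-1}$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U$ is odd, $a_0$ is even, $\partial_dU>0$, $a_0>0$, $N_0\ge0$, and $|U|\le\frac12$ for $\rho\le3$;
\item $\divv(a_0\nabla U)=0$ and $a_0\nabla U\cdot\nabla N_0=G_1-G_L$;
\item $a_0\nabla U\cdot\nabla\zeta_0=\dot U$ and $\nabla U\cdot\nabla\Xi=0$;
\item for $|y|\ge4L$ we have $\zeta_0=N_0=0$, the functions $U=U_\infty(x)$ and $a_0=a_\infty(x)$ do not depend on time, and $\Xi$ is $x'$ times a smooth positive function of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1:} The far field. Let $r=|x|$, $\xi=x_d/r$ and $Y(\xi)=\int_0^\xi e^{k\eta^2}\dd\eta$. As $k$ runs through $\R$, the quotient $Y(1)/Y'(1)$ takes every positive value. We choose $k$ so that it equals $\frac{d-1}{s(d-2)}$. Then the right-hand side of
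\begin{equation}\label{eq:P}
(1-\xi^2)\frac{P'}P=(d-1)\xi-s(d-2)\frac Y{Y'}
\end{equation}
is smooth, odd, and zero at $\xi=\pm1$. So \eqref{eq:P} has an even positive solution $P\in C^\infty([-1,1])$. Set
\[
U_\infty=r^sY,\qquad a_\infty=r^{-s}P/Y',\qquad \Xi_\infty=(P/r)^{1/(d-1)}x'.
\]
Then $\partial_dU_\infty=r^{s-1}(s\xi Y+(1-\xi^2)Y')>0$, and by \eqref{eq:P},
\[
r^2\divv(a_\infty\nabla U_\infty)=s(d-2)PY/Y'+(1-\xi^2)P'-(d-1)\xi P=0.
\]
The field $\nabla U_\infty$ is parallel to $sYr\partial_r+(1-\xi^2)Y'\partial_\xi$. It annihilates $x'/|x'|$ and, by \eqref{eq:P}, also $|\Xi_\infty|^{d-1}=r^{d-2}(1-\xi^2)^{(d-1)/2}P$. Thus $\nabla U_\infty\cdot\nabla\Xi_\infty=0$.

\underline{Step 2:} The core. Let $\varsigma$ be smooth, odd and non-decreasing, with $\varsigma'(0)>0$ and $\varsigma=1$ on $[1,\infty)$. Then $W(y)=\varsigma(y_d)(1+|y|^2)$ satisfies $\partial_dW>0$. Take a radially non-decreasing cut-off $\chi_1$ that vanishes on $B_{2L}$ and equals $1$ outside $B_{3L}$. Take a cut-off $\chi_2\in C_c^\infty(B_{4L})$ that equals $1$ on $B_{3L}$. Define
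\[
\hat U=\chi_1U_\infty+\ve\chi_2W,\qquad U=\tau^{s/2}\hat U(y).
\]
Since $y_dU_\infty\ge0$, we have $\partial_d(\chi_1U_\infty)\ge\chi_1\partial_dU_\infty$. Hence $\partial_d\hat U>0$ everywhere if $\ve>0$ is small. Near $\partial B_{4L}$, $y\cdot\nabla\hat U=sU_\infty$ has the sign of $y_d$.

At $\tau=1$ we use Lemma~\ref{l:transport} to extend $a_\infty$, $0$ and $\Xi_\infty$ into $B_{4L}$, as solutions of the equations stated for $a_0$, $\zeta_0$ and $\Xi$. For other $\tau$ we define these functions by scaling. The equation for $a_0$ is linear and homogeneous, so $a_0>0$. Multiplying $U$ and $U_\infty$ by a small constant, we achieve $|U|\le\frac12$ for $\rho\le3$.

Finally, $\ell\,\partial_\ell G_\ell=-\divv(xG_\ell)$. Therefore
\[
G_1-G_L=\divv(\Theta x),\qquad \Theta=\int_1^LG_\ell\,\frac{\dd\ell}\ell\ge0.
\]
The support of $\Theta$ lies in $\{y_d>1,\ |y|<2L\}$, where $\nabla U$ is a positive multiple of $x$. We define $N_0\ge0$ by $N_0a_0\nabla U=\Theta x$. Taking the divergence gives the second identity in (ii).
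\end{proof}

\section{Construction of a blow-up solution}\label{sec:blow}

\subsection{The energy equation}

\begin{lemma}\label{l:heat}
For every large $K$ and all $T\le T_0(K)$, there are $u,\sfa\in C^\infty(D)$ with $\dot u=\divv(\sfa\nabla u)$ and $\partial_nu=0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1\le u\le3$, $\sfa\ge1$, and $\sfa=1$ for $|x|\ge\frac32$;
\item in $B_{1/2}$ we have $u=2+U$ and $\sfa=K(1+\zeta)a_0$, with $|\zeta|\le1/K$;
\item outside $B_{1/2}$ we have $|\nabla u|+|D^2u|\le C$ and $\sfa+|\dot u|\le CK$, with $C$ independent of $K$ and $T$;
\item $\sfa\sim\rho^{-s}$ and $\rho|\nabla\sfa|+\rho^2(|\dot\sfa|+|D^2\sfa|)\lesssim\rho^{-s}$, with constants that may depend on $K$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge2$ be such that $Ka_0\ge2$ for $\rho\le3$, and let $4L\sqrt T<\frac14$. Choose a positive even $\tilde a\in C^\infty(\ol\Om)$ that equals $\chi Ka_\infty+1-\chi$ for $|x|\ge\frac14$. Let $u_*$ solve the Neumann problem
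\[
\dot u_*=\divv(\tilde a\nabla u_*),\qquad u_*(0)=\chi_3U_\infty,
\]
where $\chi_3\in C_c^\infty(\Om\setminus\{0\})$ is a cut-off equal to $1$ for $\frac14\le|x|\le\frac32$. Then $u_*$ is smooth up to $t=0$, odd, bounded by $\frac12$, and independent of $T$. With a cut-off $\chi_4\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, we put
\[
u=2+\chi_4U+(1-\chi_4)u_*.
\]
Let $\Sigma=\{\frac12\le|x|\le1\}$. There $u_*(0)=U_\infty$ and $\dot u_*(0)=0$. So as $T\to0$, uniformly in $t\in[0,T]$,
\begin{equation}\label{eq:small}
\|u-2-U_\infty\|_{C^2(\Sigma)}+\|\dot u\|_{C(\Sigma)}\to0.
\end{equation}
For small $T$ it follows that $\partial_du>0$ on $\ol{B_1}$. Also, the odd function $x\cdot\nabla u$ is $C^1$-close to $sU_\infty$ on $\Sigma$, and so has the sign of $x_d$ there.

We set $\sfa=\tilde a$ outside $B_1$ and $\sfa=K(1+\zeta)a_0$ in $B_1$. The energy equation then holds if
\begin{equation}\label{eq:zeta}
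a_0\nabla u\cdot\nabla\zeta+(1+\zeta)\divv(a_0\nabla u)=\dot u/K\quad\text{in }B_1.
\end{equation}
For $|x|\ge\frac34$ this is solved by $\zeta=0$. Lemma~\ref{l:transport} extends this solution to $B_1$ for each $t<T$. In the lower half of the region $|y|\ge4L$, the value of $\zeta$ is obtained by integrating from $\partial B_1$ along a curve on which $|x|$ decreases. Since $\zeta$ is even, it is therefore smooth up to $t=T$ for $x\neq0$.

By \eqref{eq:small} and \eqref{eq:zeta}, $\zeta\to0$ uniformly on $[0,T]\times\Sigma$ as $T\to0$. In $B_{1/2}$, Lemma~\ref{l:flux} shows that $\zeta-\zeta_0/K$ is constant along the gradient lines of $U$. Since $|\zeta_0|\lesssim T^{s/2}$, we get $|\zeta|\le1/K$ in $B_1$ for small $T$. This proves (i) and (ii), and the bound on $\sfa$ in (iii). The bounds on $u$ in (iii) hold at $t=0$, and hence for $t\le T_0(K)$.

For (iv), it remains to estimate the derivatives of $\zeta$ for small $\rho$. By Lemma~\ref{l:flux}(iv), $\Xi$ is a coordinate chart on a cap around the south pole of $\partial B_{1/2}$, and $|\Xi|$ is bounded below on the rest of the lower hemisphere. Moreover, $\Xi$ is constant along gradient lines, and tends to zero as $\rho\to0$. So for small $\rho$, the line through $x$ enters $B_{1/2}$ through the cap, and
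\[
\zeta=F(t,\Xi)+\zeta_0/K
\]
with $F$ smooth on $[0,T]$ times a neighbourhood of $0$. As $\Xi$ and $\zeta_0$ are homogeneous of positive degree, $\rho|\nabla\zeta|+\rho^2(|\dot\zeta|+|D^2\zeta|)$ is bounded.
\end{proof}

\subsection{Concentrations and reactions}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
We take $\beta_2=1-\varpi^{-2}$ with $\varpi\ge2$, $\beta_3=\frac12$, and $\beta_i=0$ otherwise. We take $b_i=1$ for $i\neq4$. The parameters will be fixed in the order $K,T,\varpi,b_4$. Let $u$ and $\sfa$ be given by Lemma~\ref{l:heat}. Once we arrange that $a(Z)=\sfa$, equation \eqref{eq:sysc} reads
\[
\mathcal L_ic_i:=\dot c_i-\Delta c_i-\beta_i\divv\big((\sfa-1)\,c_i\nabla u/u\big)=R_i.
\]
Let $\tilde\rho=\chi\rho+1-\chi\sim\rho$. Fix a positive multiple $g$ of $\tilde\rho^{-p-2}$ with $10g\le\delta\rho^{-p-2}$, the factor being independent of $T$.

\underline{Step 1:} The carrier. Set
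\[
N=N_0+K^{-1}\tilde\rho^{-p},\qquad c_2=\frac{uN}{\beta_2K}.
\]
Using $\divv(\sfa\nabla u)=\dot u$, we find
\[
\mathcal L_2c_2=-\frac{\sfa}K\nabla u\cdot\nabla N+\frac1K\Big(\frac{(\partial_t-\Delta)(uN)}{\beta_2}+\divv(N\nabla u)-N\dot u\Big).
\]
The function $N_0$ is supported in $B_{1/2}$. Hence Lemma~\ref{l:flux}(ii) and Lemma~\ref{l:heat}(ii),(iii) give
\[
\mathcal L_2c_2=G_L-G_1+e_2,\qquad |e_2|\le CK^{-1}\rho^{-p-2},
\]
with $C$ independent of $K$, $T$ and $\varpi$. We fix $K$ so that $|e_2|\le g$.

\underline{Step 2:} The inert species. Let $c_5,\dots,c_{d+5}$ solve the Neumann problem for the heat equation. Their initial data are smooth, positive, constant near $\partial\Om$, and equal to
\[
3+x_1,\ \dots,\ 3+x_d,\ 1+|x|^2\qquad\text{on }B_{15/8}.
\]
We take the last one radial and non-decreasing in $|x|$. On $\{0\}\times\ol{B_{7/4}}$, the map $(t,x)\mapsto(c_5,\dots,c_{d+5})$ is injective. Its differential is invertible there, because its time derivative is $(0,\dots,0,2d)$. So for small $T$ it is an embedding of $[0,T]\times\ol{B_{7/4}}$. For small $T$, moreover, $c_{d+5}$ takes disjoint sets of values on $\{|x|\le\frac32\}$ and $\{|x|\ge\frac74\}$. We fix such a $T$, small enough also for Lemmas~\ref{l:pump} and~\ref{l:heat}.

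\underline{Step 3:} The conductor. The identity $a(Z)=\sfa$ holds if we define
\[
c_3=\frac4\varpi\Big(\sfa^{1/\nu}-\frac12-\frac{\beta_2}\varpi c_2\Big).
\]
By Lemma~\ref{l:heat}(i),(iv), we have $\sfa^{1/\nu}-\frac12\sim\rho^{-p}$. Also $\rho|\nabla u|+\rho^2(|\dot u|+|D^2u|)\lesssim\rho^s$. So for large $\varpi$ we have $c_3\sim\varpi^{-1}\rho^{-p}$, and $e_3:=\mathcal L_3c_3$ satisfies $|e_3|\le C\varpi^{-1}\rho^{-p-2}$, with $C$ independent of $\varpi$. We fix $\varpi$ so that $|e_3|\le g$.

For $|x|\ge\frac32$ we have $\sfa=1$, and $c_2,c_3$ are affine functions of $u$. Hence they satisfy the Neumann condition, and $e_2=e_3=0$ there.

\underline{Step 4:} The net rates. Let $r_j^+$ and $r_j^-$ denote the net rates of the first and the second reaction in \eqref{eq:net}. We prescribe
\[
r_2^+=G_L+2g+e_2,\qquad r_2^-=\tfrac12G_1+g,\qquad r_3^+=2g+e_3,\qquad r_3^-=g.
\]
These functions are smooth on $D$, comparable to $\rho^{-p-2}$, and constant for $|x|\ge\frac32$. They satisfy $r_j^+-2r_j^-=\mathcal L_jc_j$, which is the equation for $c_j$ when $j=2,3$. The two remaining equations are
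\begin{align*}
\dot c_1-\Delta c_1&=\sum_j(r_j^--2r_j^+)=\tfrac12G_1-2G_L-6g-2e_2-2e_3,\\
\dot c_4-\Delta c_4&=\sum_j(r_j^++r_j^-).
\end{align*}
Lemma~\ref{l:pump} provides solutions with $c_1\sim\rho^{-p}$ and $1\le c_4\lesssim\rho^{-p}$. This completes the definition of $Z\in C^\infty(D)$, and $|c|\sim\rho^{-p}$.

\underline{Step 5:} The rate coefficients. Since $v_4=c_4/b_4$, we can fix $b_4$ so large that the four mass-action factors
\[
v_1^2-v_jv_4,\qquad v_j^2-v_1v_4\qquad(j=2,3)
\]
are positive and comparable to $\rho^{-2p}$ on $D$. Let $r$ be one of the net rates, and $\mathfrak m(Z)$ the corresponding factor. Because $p(q-2)=2-p$, the function
\[
k=\frac r{\mathfrak m(Z)\,(1+|c|^2)^{(q-2)/2}}
\]
takes values in a compact interval $[k_0,k_1]\subset(0,\infty)$.

We claim that $k$ is a smooth function of $Z$. The map $Z\colon D\to[0,\infty)^I\times(0,\infty)$ is proper, so its image is closed. Let $z$ be a point of the image. If $z$ has a preimage with $|x|\le\frac32$, then by Step~2 this preimage is unique and $Z$ is an immersion there. Otherwise all preimages lie in $\{|x|>\frac32\}$, where $r$ is constant. In both cases, properness gives a neighbourhood $O$ of $z$ and a smooth function $\hat k$ on $O$ with $k=\hat k\circ Z$ on $Z^{-1}(O)$.

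A partition of unity yields one such $\hat k$ on the whole state space. We compose it with a smooth map $\R\to[k_0/2,2k_1]$ that is the identity on $[k_0,k_1]$. Then $\kappa=\hat k\,(1+|c|^2)^{(q-2)/2}$ is smooth, is comparable to $(1+|c|)^{q-2}$, and satisfies $\kappa(Z)\mathfrak m(Z)=r$ on $D$. With these four coefficients, $Z$ solves \eqref{eq:sys} on $[0,T)$.
\end{proof}

\appendix

\section{Some auxiliary results}

The first lemma is due to Amann; see \cite{Am90} and \cite[Sections~14--15]{Am93}.

\begin{lemma}\label{l:amann}
Let $\mathcal G\subset\R^N$ be open. Let $\mathbb A$ and $f$ be smooth on $\mathcal G$, and let all eigenvalues of $\mathbb A$ have positive real part. For $Z^0\in W^{1,p_0}(\Om)$ with $Z^0(\ol\Om)\subset\mathcal G$, the problem $\dot Z=\divv(\mathbb A(Z)\nabla Z)+f(Z)$, $Z(0)=Z^0$, with no-flux conditions has a unique maximal $\mathcal G$-valued solution in $C([0,T^*);W^{1,p_0})\cap C^\infty((0,T^*)\times\ol\Om)$. If $T^*<\infty$, then $Z$ is unbounded in $W^{1,p_0}$ or its values leave every compact subset of $\mathcal G$.
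\end{lemma}

In the second lemma, (ii) is the parabolic Poincar\'e inequality. Part (i) combines it with Caccioppoli's inequality and the De Giorgi--Nash theorem, see \cite[Ch.~VI]{Lie96}. Part (iii) is the gradient Schauder estimate for the conormal problem \cite{Lie87}.

\begin{lemma}\label{l:DGN}
Let $\omega=\omega(x)$ be Lipschitz continuous with $\omega\sim1$, and let $r\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $A$ be bounded, measurable and uniformly elliptic. There are $\alpha\in(0,1)$ and $C$ such that every weak solution of $\omega\dot z=\divv(A\nabla z)$ in $Q_r$ satisfies, for $s\le r$,
\[
\iint_{Q_s}|\nabla z|^2\le C\Big(\frac sr\Big)^{d+2\alpha}\iint_{Q_r}|\nabla z|^2,\qquad \iint_{Q_{r/2}}|\nabla z|^2\le Cr^d\|z\|_\infty^2.
\]
\item If $\omega\dot z=\divv F+f$ in $Q_r$, then
\[
\inf_{k\in\R}\iint_{Q_r}|z-k|^2\le Cr^2\iint_{Q_r}\big(|\nabla z|^2+|F|^2+r^2f^2\big).
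\]
\item Let $z$ be a bounded solution of $\dot z=\divv(a\nabla z+F)+f$ in $(t_1,t_2)\times\Om$ with zero normal flux. Suppose that $a\sim1$, that $a$ and $F$ are bounded and H\"older continuous, and that $f$ is bounded. Then, for $\eta>0$, a H\"older norm of $\nabla z$ on $[t_1+\eta,t_2)\times\ol\Om$ is bounded in terms of these data and $\eta$, independently of $t_2$.
\end{enumerate}
\end{lemma}

\end{document}
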